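# A short proof of the dichotomy for W-measurable sensitivity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Grigoriev, Iordan, Lubin, Ince and Silva proved that a conservative ergodic nonsingular transformation is either W-measurably sensitive or isomorphic mod 0 to an invertible, minimal, uniformly rigid isometry of a Polish space. We give a one-page proof. It uses the pseudometric $\limsup_n d(T^nx,T^ny)$, which $T$ preserves automatically, and applies recurrence once, to a countable family of sets. The known refinements for group rotations, finite invariant measures and abelian semigroups follow from the same construction.

## 1. Introduction

### Definitions and statement

Throughout, $X$ is a standard Borel space and $\mu$ is a nonzero, nonatomic, $\sigma$-finite Borel measure on $X$. The Borel map $T:X\to X$ is *nonsingular*: $\mu(T^{-1}A)=0$ if and only if $\mu(A)=0$. It need not be invertible. As in [6, §2], $T$ is *conservative and ergodic* if every Borel set $A$ with $T^{-1}A\subset A$ is null or conull. The *orbit* of $x$ is the sequence $x,Tx,T^2x,\dots$.

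Metrics on $X$ are Borel functions on $X\times X$ and are bounded by 1. A metric is *$\mu$-compatible* if every nonempty open ball has positive measure. The map $T$ is *W-measurably sensitive with respect to $d$* if there is $\delta>0$ such that, for every $x\in X$,
$$\limsup_{n\to\infty} d(T^nx,T^ny)>\delta\qquad\text{for almost every }y\in X.$$
It is *W-measurably sensitive* if this holds for every $\mu$-compatible metric $d$.

A map $S$ of a metric space is *minimal* if every point is a subsequential limit of every orbit. It is *uniformly rigid* if $S^{k_i}\to\mathrm{id}$ uniformly for some sequence $k_i\to\infty$. An *isomorphism mod 0* is a measure-preserving Borel isomorphism between forward invariant conull Borel sets that intertwines the two maps.

**Theorem 1** (Grigoriev–Iordan–Lubin–Ince–Silva [6, Theorem 1]). *Let $T$ be conservative and ergodic. Then either $T$ is W-measurably sensitive, or $T$ is isomorphic mod 0 to an invertible, minimal, uniformly rigid isometry of a complete separable metric space.*

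### Previous results

For a finite invariant measure, the isometry can be taken to be a compact group rotation [6, Theorem 2]. Huang, Lu and Ye [9] obtained a related result for continuous maps of compact spaces with an ergodic invariant probability measure. Hallett, Manuelli and Silva [7, §6], building on the proof in [6], made explicit that the model in Theorem 1 is a rotation of a monothetic Polish group. Bozgan, Sanchez, Silva, Spielberg, Stevens and Wang [3, Theorem 5.1] extended the theorem to countable abelian cancellative semigroups without inverses.

The proofs of Theorem 1 known to me are those of [6] and [3]. Both use the metric
$$d_T(x,y)=\sup_{n\ge0}d(T^nx,T^ny),$$
for which $T$ is at first only 1-Lipschitz. They show that $d_T$ is $\mu$-compatible on a conull set by studying the radius of the largest null ball about a point. They then deduce separability, find a transitive point, and apply two structural results on transitive 1-Lipschitz maps that go back to Akin and Glasner [2]. In [6] this takes ten auxiliary lemmas and propositions.

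### What is new

The contribution of this paper is the proof. We replace the supremum by the upper limit. Then $T$ preserves distances by definition, and the failure of sensitivity gives minimality directly. The one new difficulty is that the upper limit is only a pseudometric. Inequality (2) below resolves this and gives uniform rigidity at the same time. Section 3 compares the proofs step by step.

Several ingredients have precedents. Invariant pseudometrics defined by averages along orbits are used in the study of discrete spectrum [4, 11]. That non-sensitivity forces uniform rigidity is classical for transitive topological systems [1, 5]. Rigidity times are used to compare distances in [6, Proposition 5.5], following [2]. We pass to a completion at the end, as [6] does.

The proof of Theorem 1 quotes just one result, and only to identify the Borel sets of the model.

**Lusin–Souslin theorem** [10, Corollary 15.2]. *An injective Borel map between standard Borel spaces has Borel image and is a Borel isomorphism onto that image.*

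## 2. Proof of Theorem 1

We use recurrence in the following form.

> **(R)** Let $A$ be Borel. If $\mu(A)=0$, almost every orbit avoids $A$. If $\mu(A)>0$, almost every orbit visits $A$ infinitely often.

The first assertion follows from nonsingularity. For the second, each set $U_N=\bigcup_{n\ge N}T^{-n}A$ has positive measure and satisfies $T^{-1}U_N\subset U_N$, so it is conull.

Suppose that $T$ is not W-measurably sensitive with respect to some metric $d$. Put
$$\rho(x,y)=\limsup_{n\to\infty}d(T^nx,T^ny).$$
This is a Borel pseudometric, and $\rho(Tx,Ty)=\rho(x,y)$.

**Step 1: a conull set.** The failure of sensitivity says exactly that for each $j\ge1$ some ball
$$A_j=\{y:\rho(a_j,y)\le 1/j\}$$
has positive measure. Consider the countable family consisting of the sets $A_j$ and the sets
$$E_{k,q}=\{x: d(x,T^kx)>q\}\qquad(k\ge0,\ q\in\mathbb Q).$$
Let $Y$ be the set of points whose orbit avoids every null member of this family and visits every other member infinitely often. Then $Y$ is Borel, $TY\subset Y$, and $Y$ is conull by (R).

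**Step 2: two estimates.** For all $x,y\in Y$,
$$\liminf_{k\to\infty}\rho(T^kx,y)=0, \tag{1}$$
$$d(x,T^kx)\le\rho(y,T^ky)\quad\text{for every }k\ge0. \tag{2}$$

To prove (1), fix $j$ and choose $m$ with $T^my\in A_j$. There are infinitely many $k$ with $T^{m+k}x\in A_j$. For each of them,
$$\rho(T^kx,y)=\rho(T^{m+k}x,T^my)\le 2/j.$$

To prove (2), let $q<d(x,T^kx)$ be rational. The set $E_{k,q}$ contains the point $x\in Y$, so it is not null. Hence the orbit of $y$ visits it infinitely often, which gives $\rho(y,T^ky)\ge q$.

**Step 3: $T$ is uniformly rigid and $\rho$ is a metric on $Y$.** Fix $o\in Y$. By (1) there are $k_i\to\infty$ with $\varepsilon_i:=\rho(o,T^{k_i}o)\to0$. By (2), $d(x,T^{k_i}x)\le\varepsilon_i$ for every $x\in Y$. Applying this bound along the orbit of $x$ gives
$$\rho(x,T^{k_i}x)\le\varepsilon_i\qquad(x\in Y). \tag{3}$$
Applying it at two points $x$ and $y$ gives
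$$d(x,y)=\lim_{i\to\infty} d(T^{k_i}x,T^{k_i}y)\le\rho(x,y)\qquad(x,y\in Y). \tag{4}$$
Thus $\rho$ is a metric on $Y$.

**Step 4: completion.** Let $(Z,\rho)$ be the completion of $(Y,\rho)$, and let $S:Z\to Z$ be the distance-preserving extension of $T|_Y$. For $z,w\in Z$ and $x,y\in Y$,
$$\rho(S^kz,w)\le\rho(z,x)+\rho(T^kx,y)+\rho(y,w).$$
Since $Y$ is dense, (1) and (3) therefore hold for $S$ on all of $Z$. So $S$ is minimal and uniformly rigid. In particular, $Z$ is separable. The image $S(Z)$ is complete, hence closed, and it contains an orbit, hence is dense. So $S$ is invertible.

The $\rho$-balls with centres $T^no$ and rational radii form a countable base of $Z$, and their intersections with $Y$ are Borel in $X$. Thus the inclusion $\iota:Y\to Z$ is a Borel injection, where $Y$ has the Borel structure inherited from $X$. By the Lusin–Souslin theorem, $\iota$ is a Borel isomorphism onto a Borel set. Put $\nu=\iota_*(\mu|_Y)$. Since $S\iota=\iota T$ on $Y$, the map $\iota$ is an isomorphism mod 0 from $(X,\mu,T)$ to $(Z,\nu,S)$. ∎

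## 3. Comparison with the earlier proofs

Numbering refers to the arXiv versions of [6] and [3].

| Step in the earlier proofs | In [6] | In [3] | Here |
|---|---|---|---|
| Replace $\limsup$ by $\sup$, and "every $x$" by "almost every $x$" | Props. 2.2, 4.2 | Remark 4.2, referring to [6] | Not needed |
| Show that $d_T$ is compatible on a conull set | Prop. 2.1, Lemmas 4.1, 5.1–5.3 | Lemma 4.3 | Not needed |
| Deduce separability, then find a transitive point | Prop. 2.1, Lemma 5.4 | Lemma 3.3 | By (1), every orbit in $Y$ is dense |
| Show that a transitive 1-Lipschitz map is a minimal, uniformly rigid isometry | Prop. 5.5 | Lemma 3.1 | $\rho$ is invariant by definition, and (1), (2) give the rest |
| Prove invertibility using the centralizer and its evaluation maps | Prop. 5.6 | Prop. 3.2 | The range is closed and dense |

The two routes lead to the same model. Indeed, (4) and the invariance of $\rho$ give $d_T\le\rho\le d_T$ on $Y$.

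The proof in Section 2 never uses the $\mu$-compatibility or separability of $d$. It also needs no recurrence property of $T\times T$. Recurrence is applied to pairs only when they have the form $(x,T^kx)$, and the orbit of such a pair is determined by the single orbit of $x$.

## 4. Refinements

Nothing in this section is needed for Theorem 1. We include it to show that the shorter proof loses none of the known conclusions.

### Group structure and finite invariant measures

The following proposition recovers the group model of [7] and Theorem 2 of [6]. The group law is obtained by the classical construction of Halmos and von Neumann [8].

**Proposition 2.** *Let $(Z,\rho,\nu,S)$ be the model constructed in Section 2.*

(a) *The metric $\rho$ is $\nu$-compatible.*

(b) *$Z$ is a Polish abelian group, $\rho$ is translation invariant, and $S$ is translation by an element that generates a dense subgroup.*

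(c) *If $\mu$ is finite and $T$-invariant, then $Z$ is compact and $\nu$ is a Haar measure.*

*Proof.* (a) If $U\subset Z$ is open and nonempty, minimality gives $Z=\bigcup_{n\ge0}S^{-n}U$. The map $S$ is nonsingular because it is isomorphic mod 0 to $T$. Hence $\nu(U)>0$.

(b) The dense set $\Gamma=\{S^no:n\in\mathbb Z\}$ is the quotient of $\mathbb Z$ by the stabilizer of $o$. It is therefore an abelian group under $S^mo+S^no=S^{m+n}o$. Its translations are powers of $S$, so they preserve $\rho$. Consequently
$$\rho(u\pm v,\,u'\pm v')\le\rho(u,u')+\rho(v,v')\qquad(u,v,u',v'\in\Gamma).$$
The group operations thus extend to $Z$ by uniform continuity. The abelian group axioms, the invariance of $\rho$, and the identity $Sz=z+So$ pass from $\Gamma$ to $Z$ by continuity.

(c) Fix $r>0$. The open balls of radius $r$ centred in $\Gamma$ all have the same measure $c$, and $c>0$ by (a). A $2r$-separated subset of $\Gamma$ therefore has at most $\nu(Z)/c$ points. So $\Gamma$ is totally bounded, and its completion $Z$ is compact. For $f\in C(Z)$, the function $a\mapsto\int f(z+a)\,d\nu(z)$ is continuous and is constant on $\Gamma$. It is therefore constant, so $\nu$ is translation invariant. ∎

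### The alternatives exclude each other

This is the easy direction, and we follow [6, §6]. We use the Borel isomorphism theorem: any two uncountable standard Borel spaces are Borel isomorphic [10, Theorem 15.6].

**Proposition 3.** *If $T$ is isomorphic mod 0 to a minimal isometry of a complete separable metric space, then $T$ is not W-measurably sensitive.*

*Proof.* Truncate the metric of the model at 1 and pull it back. This gives a $T$-invariant Borel metric $d_0$ on a forward invariant conull Borel set $X_0$. Its balls have positive measure, by the argument for Proposition 2(a).

Choose an uncountable null Borel set $N\subset X_0$. Such a set exists because $X_0$ is Borel isomorphic to $[0,1]^2$, where only countably many vertical segments can have positive measure. Choose a Borel isomorphism $\psi:X\to X_0$ that is the identity on $X_0\setminus N$ and maps $(X\setminus X_0)\cup N$ onto $N$. Then $d(x,y)=d_0(\psi x,\psi y)$ is a $\mu$-compatible metric on $X$.

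Almost every orbit stays in $X_0\setminus N$. If the orbits of $x$ and $y$ both do, then $d(T^nx,T^ny)=d(x,y)$ for all $n$. Since every ball about such a point $x$ has positive measure, no $\delta>0$ satisfies the definition of sensitivity with respect to $d$. ∎

### Abelian semigroups

Let $G$ be a countable abelian semigroup acting on $(X,\mu)$ by nonsingular Borel maps $T_g$. Adjoining an element if necessary, we assume that $G$ has a zero and that $T_0=\mathrm{id}$. Write $h\ge g$ if $h\in g+G$. This is a directed preorder. Say that $k_i\to\infty$ if, for each $g$, eventually $k_i\ge g$, and put
$$\limsup_{g\to\infty}f(g)=\inf_g\,\sup_{h\ge g}f(h).$$
Define W-measurable sensitivity and uniform rigidity with these conventions. Call an action minimal if every orbit is dense.

**Theorem 4** (cf. [3, §5]). *Suppose that every Borel set $A$ with $T_g^{-1}A\subset A$ for all $g$ is null or conull. If the action is not W-measurably sensitive, then it is isomorphic mod 0 to a minimal, uniformly rigid action by translations on a Polish abelian group with a complete invariant metric. If $\mu$ is finite and invariant, the group is compact and the measure is a Haar measure.*

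The ergodic $G$-conservative actions considered in [3] satisfy the hypothesis [3, Corollary 2.4], so this includes their Theorem 5.1.

*Proof.* Put $\rho(x,y)=\limsup_{g\to\infty}d(T_gx,T_gy)$. This is a Borel pseudometric because $G$ is countable and directed. It is invariant under each $T_k$, because replacing $g$ by $g+k$ does not change the infimum of the decreasing net $\sup_{h\ge g}d(T_hx,T_hy)$.

In Section 2, replace $T^k$ by $T_k$, and read "infinitely often" as "at some time $h\ge g$, for every $g\in G$". Statement (R) follows by applying the hypothesis to the sets $\bigcup_{h\ge g}T_h^{-1}A$. Step 1 then gives a conull Borel set $Y$ with $T_gY\subset Y$ for all $g$.

Given $x,y\in Y$, $j\ge1$ and $g\in G$, choose $m$ with $T_my\in A_j$, and then $k\ge g$ with $T_{m+k}x\in A_j$. This gives $\rho(T_kx,y)\le2/j$, which is the analogue of (1). The proof of (2) is unchanged.

In Step 3, enumerate $G$ as $g_1,g_2,\dots$, allowing repetitions, and choose $k_i\ge g_1+\dots+g_i$ with $\rho(o,T_{k_i}o)\le1/i$. Then $k_i\to\infty$, so (3) and (4) follow as before. Step 4 extends the maps $T_g$ to commuting distance-preserving maps $S_g$ of $Z$, which form a minimal, uniformly rigid action isomorphic mod 0 to the given one. Each $S_g$ is onto, since its range is closed and contains the orbit of $S_go$.

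Finally, the proof of Proposition 2 applies with $\Gamma$ the orbit of $o$ under the abelian group generated by the maps $S_g$. ∎
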